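\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Geometrization by a straight-line homotopy]{Geometrization of marked Thurston maps with parabolic orbifolds by a straight-line homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Selinger and Yampolsky proved that a marked Thurston map with parabolic orbifold, whose matrix has no eigenvalue $\pm1$, has an affine model exactly when it has no degenerate Levy cycle, and that the model is unique. We give a short proof which treats all such maps, expanding or not, at once. Pullback acts affinely on the positions of the marked points in the Euclidean cover. A straight-line homotopy to its fixed point produces either the Thurston equivalence or the Levy cycle.
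\end{abstract}

\maketitle

\section{Introduction}

Thurston maps are the topological models of postcritically finite rational functions. To geometrize such a map is to find, in its combinatorial equivalence class, a representative which respects a rigid structure on the sphere. When the orbifold of the map is hyperbolic, Thurston's theorem \cite{DH} tells us whether there is a rational representative, and it remains valid if additional finite orbits are marked \cite{BCT}. When the orbifold is parabolic, the natural models are quotients of affine maps of the plane. Such a model always exists for an unmarked map, but it may fail to exist once further points are marked.

This case was settled by Selinger and Yampolsky. The following statement is the key result of their paper \cite[Main Theorem II and Theorem 4.1]{SY}, and their algorithms for canonical geometrization and for Thurston equivalence rest on it.

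\begin{maintheorem}
Let $(f,Q)$ be a marked Thurston map with parabolic orbifold whose matrix has no eigenvalue $\pm1$. Then $(f,Q)$ is equivalent to a quotient of an affine map if and only if it has no degenerate Levy cycle. This quotient, together with its marked points, is unique up to affine conjugacy.
\end{maintheorem}

Let us recall the known proofs. In \cite{SY}, an expanding matrix is handled by a semiconjugacy. The non-expanding case is much longer. It relates Levy cycles to Nielsen classes by following the intersections of pulled-back curves. It then finds generators of a relative mapping class group from the Birman exact sequence, and shows that iterated lifting kills each generator. Bartholdi and Dudko \cite{BD} gave a second treatment, within a general theory of forgetting marked points based on portraits of bisets. Prochorov \cite{Pr} proved a version which includes transcendental maps, using the pullback map on Teichm\"uller space. He assumes that the unmarked map has a holomorphic model, which rules out matrices with two distinct real eigenvalues.

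Our proof runs as follows. Lift $f$ to a homeomorphism $F$ of the plane, and lift $Q$ to a discrete set $X$. The equivariant maps $X\to\CC$ form a finite-dimensional affine space. Pullback is an affine self-map of this space, with a unique fixed point $h$. We would like to slide the marked points to $h$ along straight lines, but they may collide on the way. After $n$ pullbacks, however, only the points of $F^n(X)$ matter. Their distinct targets are very far apart when $n$ is large, so no collision occurs before the last moment. If $h$ is injective, we reach the affine model. If it is not, we stop just short of $h$, and small circles around the resulting clusters form a Levy cycle.

Several ingredients come from earlier work. The configuration $h$ is the one to which the marked points are pushed in \cite{SY}, and it is a finite analogue of the semiconjugacy of Franks \cite{Fr}. The idea of removing the remaining twisting by iterated lifting is also in \cite{SY}. So are the use of small circles in the expanding case, and the lattice fact behind Lemma~\ref{l:sparse}, which is proved there by Diophantine approximation. The step which we believe to be new is Proposition~\ref{p:straight}. It replaces both the analysis of curves and the mapping class group computations, and it makes expansion irrelevant.

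Sections~\ref{s:prelim} and~\ref{s:maps} contain classical background, and the proof is in Section~\ref{s:proof}. No result of \cite{SY}, \cite{BD} or \cite{Pr} is used. The last two sections are supplements on the algorithmic applications and on the eigenvalue hypothesis.

\section{Geometric preliminaries}\label{s:prelim}

\subsection*{Euclidean orbifolds}
Let $G=\{z\mapsto \omega^jz+\lambda : j\in\ZZ,\ \lambda\in\Lambda\}$ be one of the following six groups, where $\zeta=e^{i\pi/3}$:
\[
\begin{array}{c|cccccc}
\text{signature}&(\infty,\infty)&(2,2,\infty)&(2,2,2,2)&(2,4,4)&(3,3,3)&(2,3,6)\\ \hline
\Lambda&\ZZ&\ZZ&\ZZ[i]&\ZZ[i]&\ZZ[\zeta]&\ZZ[\zeta]\\
\omega&1&-1&-1&i&\zeta^2&\zeta
\end{array}
\]
The quotient $\CC/G$ is a sphere with at most two punctures. We fill these in, call them \emph{cusps}, and write $\pi\colon\CC\to S^2$ for the projection. A \emph{cone point} is a point of $\CC$ fixed by a nontrivial element of $G$. The \emph{weight} $N(z)$ is $\infty$ at a cusp, and is otherwise the local degree of $\pi$ over $z$. The signature lists the weights on the set $P=\{N>1\}$. Note that
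\begin{equation}\label{e:P}
\text{either } \#P\ge3, \text{ or } P \text{ consists of two cusps.}
\end{equation}
As usual, \emph{affine} means orientation-preserving real affine for the signature $(2,2,2,2)$, and complex affine for the other signatures.

\begin{lemma}\label{l:affine}
Let $\Phi$ be an orientation-preserving homeomorphism of $\CC$ with $\Phi G\Phi^{-1}\subset G$. There is an affine map $T(z)=Az+b$ such that $TgT^{-1}=\Phi g\Phi^{-1}$ for all $g\in G$. It is unique, except that $b$ is arbitrary when $\omega=1$.
\end{lemma}

\begin{proof}
The elements of $G$ without fixed points are the nontrivial translations. Hence $\Phi(z+\lambda)=\Phi(z)+A\lambda$ for an injective homomorphism $A\colon\Lambda\to\Lambda$. Extend $A$ complex linearly if $\Lambda=\ZZ$, and real linearly otherwise. In the latter case $\Phi-A$ is bounded, so $\det A>0$.

Put $b=\Phi(0)$. An orientation-preserving conjugacy does not change the angle of a rotation, so $\Phi(\omega z)-b=\omega(\Phi(z)-b)$. Taking $z\in\Lambda$ shows that $A$ commutes with $\omega$. In particular $A$ is complex linear if $\omega\ne\pm1$. Thus $T(z)=Az+b$ has the required property. The conjugates of the translations determine $A$, and if $\omega\neq1$ the conjugate of $z\mapsto\omega z$ determines $b$.
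\end{proof}

\subsection*{Equivariant homeomorphisms}
Let $\cH$ be the group of orientation-preserving homeomorphisms of $\CC$ which commute with every element of $G$, with the compact-open topology. Each $\phi\in\cH$ descends to a homeomorphism $\bar\phi$ of $S^2$ which fixes $P$ pointwise. Paths in $\cH$ descend to isotopies rel $P$.

\begin{lemma}\label{l:connected}
The group $\cH$ is path connected.
\end{lemma}

\begin{proof}
The pure mapping class group of $(S^2,P)$ is trivial if $\#P\le3$. If $\#P=4$, it embeds in $\mathrm{PSL}_2(\ZZ)$ through its action on the homology of the torus $\CC/\Lambda$; see \cite[\S2.2]{FM} for both facts. An element $\phi\in\cH$ acts trivially on this homology, so in every case $\bar\phi$ is isotopic to the identity rel $P$. The isotopy lifts to a path from $\phi$ to an element of $G$, and this path stays in $\cH$ because $G$ is discrete. Its endpoint is central in $G$. It is therefore the identity, unless $\omega=1$, in which case we join it to the identity through translations.
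\end{proof}

\subsection*{Configurations}
Let $X\subset\CC$ be a finite union of $G$-orbits which contains all cone points. A \emph{configuration} is a map $x\colon X\to\CC$, not necessarily injective, such that $x(gq)=gx(q)$ for all $g\in G$ and $q\in X$. Every configuration fixes the cone points. Since $G$ acts by affine maps, the configurations form a finite-dimensional real affine space $V$. The difference of two configurations is $\Lambda$-periodic, and we set $\|x-y\|=\sup_X|x-y|$. Let $V_0\subset V$ be the set of injective configurations.

We need isotopy extension in the following standard form.

\begin{lemma}\label{l:bundle}
The restriction map $\cH\to V_0$, $\phi\mapsto\phi|_X$, is a locally trivial bundle. Consequently, paths in $V_0$ lift to $\cH$ with any prescribed initial lift, and a lift of a map $[0,1]^2\to V_0$ given on three sides of the square extends to the whole square.
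\end{lemma}

\begin{proof}
Fix $x\in V_0$, and surround the points of $x(X)$ by disjoint closed round disks of equal radius. For $y$ near $x$, let $\theta_y$ be the identity outside these disks. In the disk centered at $x(q)$, let it fix the boundary, send the center to $y(q)$, and be linear on each radius. Then $\theta_y\in\cH$ depends continuously on $y$, and $\theta_y\circ x=y$. So $(y,\phi)\mapsto\theta_y\circ\phi$, where $\phi|_X=x$, is a local trivialization. The last sentence of the lemma is the homotopy lifting property of bundles \cite[Proposition 4.48]{Ha}.
\end{proof}

\section{Thurston maps}\label{s:maps}

\subsection*{Equivalence and Levy cycles}
A \emph{marked Thurston map} $(f,Q)$ consists of an orientation-preserving branched covering $f\colon S^2\to S^2$ of degree at least two, and a finite set $Q$ which contains the critical values and satisfies $f(Q)\subset Q$. Two such maps are \emph{equivalent} if $\phi_0\circ f_1=f_2\circ\phi_1$ for some orientation-preserving homeomorphisms $\phi_0,\phi_1$ which take $Q_1$ onto $Q_2$ and are isotopic rel $Q_1$.

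A \emph{multicurve} is a nonempty collection of disjoint, pairwise non-homotopic simple closed curves in $S^2\setminus Q$, each with at least two marked points on either side. Two closed Jordan disks with boundaries in $S^2\setminus Q$ are \emph{isotopic rel $Q$} if they are joined by an isotopy through such disks. Equivalently, a homeomorphism isotopic to the identity rel $Q$ takes one to the other.

A \emph{degenerate Levy cycle} is a multicurve $\{\partial D_i\}$, $i\in\ZZ/m$, such that each disk $D_i$ is isotopic rel $Q$ to a disk $D_i'$ which $f$ maps homeomorphically onto $D_{i+1}$. The existence of such a cycle is invariant under equivalence.

\subsection*{Parabolic orbifolds}
Let $N_f(z)$ be the least common multiple of the local degrees $\deg_wf^n$ over all $n$ and all $w\in f^{-n}(z)$. It is infinite exactly on the cycles which contain a critical point. The orbifold $(S^2,N_f)$ is \emph{parabolic} if $\sum_z(1-1/N_f(z))=2$. In this case it can be identified with one of the six orbifolds above, so that $N_f=N$ and $P\subset Q$ is the postcritical set. Moreover $f$ is a covering of orbifolds, that is, $N(f(z))=N(z)\deg_zf$ \cite[\S9]{DH}.

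Hence $f$ lifts to an orientation-preserving homeomorphism $F$ of $\CC$ with $\pi\circ F=f\circ\pi$. The lift is unique up to postcomposition with an element of $G$, and $FGF^{-1}\subset G$. Lemma~\ref{l:affine} gives an affine map $L(z)=Az+b$ such that
\begin{equation}\label{e:L}
LgL^{-1}=FgF^{-1}\qquad(g\in G).
\end{equation}
It descends to a branched covering $l$ of $S^2$. We say that $f$ is a \emph{quotient of an affine map} if $F$ is itself affine for some identification of the orbifold with $\CC/G$. A marked map equivalent to such a quotient is \emph{geometrizable}.

We call $A$ the \emph{matrix} of $f$. If $A\Lambda=\Lambda$, then $FGF^{-1}=G$ and $f$ has degree one. Therefore $A\Lambda\subsetneq\Lambda$, and the real determinant of $A$ is at least $2$. The matrix is \emph{hyperbolic} if it has no eigenvalue $\pm1$. It then has no eigenvalue on the unit circle at all, since a non-real pair would give $\det A=1$. Hyperbolicity is automatic unless the signature is $(2,2,2,2)$. In that case a change of lift replaces $A$ by $\pm A$, so hyperbolicity does not depend on the lift.

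\subsection*{Lifting an equivalence}
An equivalence between $(f_1,Q_1)$ and $(f_2,Q_2)$ preserves weights. The isotopy from $\phi_0$ to $\phi_1$ therefore lifts to an isotopy $\Phi_t$ of $\CC$, which is constant on $X_1=\pi^{-1}(Q_1)$ and takes $X_1$ onto $X_2=\pi^{-1}(Q_2)$. Given a lift $F_1$ of $f_1$, there is a lift $F_2$ of $f_2$ with
\begin{equation}\label{e:equiv}
\Phi_0\circ F_1=F_2\circ\Phi_1 .
\end{equation}
All the $\Phi_t$ induce the same automorphism of $G$ by conjugation. Let $T$ be an affine map inducing it, and let $L_1$ be the affine map associated with $F_1$. Then $TL_1T^{-1}$ and $F_2$ induce the same endomorphism of $G$. In particular, the two matrices are conjugate, and hyperbolicity is invariant under equivalence.

\section{Classification of marked maps with parabolic orbifolds}\label{s:proof}

Let $F$, $L$, $l$ be as above, and put $X=\pi^{-1}(Q)$, so that $F(X)\subset X$. We prove the Main Theorem in the following more precise form.

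\begin{theorem}\label{t:main}
Let $(f,Q)$ be a marked Thurston map with parabolic orbifold and hyperbolic matrix. There is a unique configuration $h\colon X\to\CC$ with $h\circ F=L\circ h$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $(f,Q)$ is geometrizable;
\item[(b)] $(f,Q)$ has no degenerate Levy cycle;
\item[(c)] $h$ is injective.
\end{enumerate}
Any two quotients of affine maps equivalent to $(f,Q)$ are conjugate by a quotient of an affine map which matches their marked sets.
\end{theorem}

\subsection{The invariant configuration}
By \eqref{e:L}, the formula
\[
\sigma(x)=L^{-1}\circ x\circ F
\]
defines both a continuous self-map of $\cH$ and an affine self-map of $V$. The two are compatible with restriction to $X$.

The map $F$ acts on the finite set $X/\Lambda$, so some iterate acts idempotently. Fix $k\ge1$ such that
\begin{equation}\label{e:k}
F^{2k}(q)-F^k(q)\in\Lambda\qquad(q\in X).
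\end{equation}
The matrix $C=A^{2k}-A^k$ is invertible, since no eigenvalue of $A$ is zero or a root of unity.

\begin{lemma}\label{l:fixed}
The map $\sigma$ has a unique fixed point $h$ in $V$.
\end{lemma}

\begin{proof}
Since $V$ is finite-dimensional, it suffices to show that the linear part $u\mapsto A^{-1}u\circ F$ of $\sigma$ fixes no nonzero vector. Here $u$ is a difference of configurations, so it is $\Lambda$-periodic. If $Au=u\circ F$, then $Cu=u\circ F^{2k}-u\circ F^k=0$ by \eqref{e:k}. Hence $u=0$.
\end{proof}

\begin{lemma}\label{l:sparse}
The minimal distance between distinct points of $h(F^n(X))=L^n(h(X))$ tends to infinity with $n$.
\end{lemma}

\begin{proof}
For $q,q'\in X$, equivariance and \eqref{e:k} give
\[
C\bigl(h(q)-h(q')\bigr)=\bigl(h(F^{2k}q)-h(F^kq)\bigr)-\bigl(h(F^{2k}q')-h(F^kq')\bigr)\in\Lambda .
\]
So differences of points of $h(X)$ lie in the discrete group $\Lambda'=C^{-1}\Lambda$, and differences of points of $L^n(h(X))$ lie in $A^n\Lambda'$. The groups $A^n\Lambda'$ decrease, and $A$ maps their intersection onto itself. This intersection cannot have rank two, since $\det A\ge2$. It cannot have rank one, since $A$ has no eigenvalue $\pm1$. So it is zero. A ball contains only finitely many points of $\Lambda'$, and hence no nonzero point of $A^n\Lambda'$ once $n$ is large.
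\end{proof}

\subsection{The straight-line homotopy}

\begin{proposition}\label{p:straight}
For every $\eps>0$ there is a path $\psi_t$, $t\in[0,1]$, in $\cH$ such that
\[
\psi_1=\sigma(\psi_0)\qquad\text{and}\qquad \bigl\|\psi_t|_X-h\bigr\|<\eps\quad\text{for all }t.
\]
If $h$ is injective, the path can be chosen with $\psi_t|_X=h$ for all $t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:connected} there is a path $\phi_t$ in $\cH$ from $\phi_0=\id$ to $\phi_1=\sigma(\id)$. Put $x_t=\phi_t|_X$ and $R=\max_t\|x_t-h\|$. By Lemma~\ref{l:sparse}, we can fix $n$ so that distinct points of $h(F^n(X))$ are more than $2R$ apart. Consider the configurations
\[
w_{s,t}=(1-s)x_t+sh,\qquad s,t\in[0,1].
\]
Let $p\ne p'$ be points of $F^n(X)$. If $h(p)\ne h(p')$, then $w_{s,t}(p)\ne w_{s,t}(p')$, because $\|w_{s,t}-h\|\le R$. If $h(p)=h(p')$, then
\[
w_{s,t}(p)-w_{s,t}(p')=(1-s)\bigl(x_t(p)-x_t(p')\bigr),
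\]
which is nonzero for $s<1$. Thus $w_{s,t}$ is injective on $F^n(X)$ for $s<1$, and also for $s=1$ if $h$ is injective. For the same values of $s$, the configuration
\[
y_{s,t}=L^{-n}\circ w_{s,t}\circ F^n=(1-s)\,\sigma^n(x_t)+sh
\]
is injective on all of $X$. Note that $y_{s,1}=\sigma(y_{s,0})$.

Take $s_0=1$ if $h$ is injective. Otherwise take $s_0<1$ so close to $1$ that $\|y_{s_0,t}-h\|<\eps$ for all $t$. We lift $y\colon[0,s_0]\times[0,1]\to V_0$ to $\cH$ using Lemma~\ref{l:bundle}. On the side $s=0$ use $\sigma^n(\phi_t)$. On the side $t=0$ use any lift $\chi_s$ with $\chi_0=\sigma^n(\phi_0)$. On the side $t=1$ use $\sigma(\chi_s)$, which starts at $\sigma^n(\phi_1)$ as it should. Extend the lift to the rectangle, and let $\psi_t$ be its restriction to the side $s=s_0$. Then $\psi_t|_X=y_{s_0,t}$ and $\psi_1=\sigma(\chi_{s_0})=\sigma(\psi_0)$.
\end{proof}

On the sphere, the relation $\psi_1=\sigma(\psi_0)$ reads
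\begin{equation}\label{e:down}
\bar\psi_0\circ f=l\circ\bar\psi_1 .
\end{equation}

\subsection{When $h$ is injective}
Choose the path with $\psi_t|_X=h$. Then $\bar\psi_t$ is an isotopy rel $Q$, and \eqref{e:down} is an equivalence between $(f,Q)$ and $(l,\bar\psi_0(Q))$. This proves that (c) implies (a).

\subsection{When $h$ is not injective}\label{ss:levy}
We construct a degenerate Levy cycle, which proves that (b) implies (c). Let $\bar h\colon Q\to S^2$ be the map induced by $h$, extended by the identity on the cusps. It is the identity on all of $P$.

Call $y\in\CC$ a \emph{collision} if $h^{-1}(y)$ has at least two points. Since $F$ is injective and $h\circ F=L\circ h$, the map $L$ takes collisions to collisions. Their projections form a finite nonempty set, which therefore contains a cycle $z_i$, $i\in\ZZ/m$, with $l(z_i)=z_{i+1}$. The weights $N(z_i)$ are finite and satisfy $N(z_{i+1})=N(z_i)\deg_{z_i}l$, so no $z_i$ is critical.

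The set $\bar h^{-1}(z_i)$ contains no cusp and at most one point of $P$. It has at least two elements. Indeed, let $y$ be a collision over $z_i$. If $y$ is not a cone point, then the points of $h^{-1}(y)$ lie in different $G$-orbits. If $y$ is a cone point, then $h^{-1}(y)$ contains both $y$ and a point which is not a cone point.

Choose disjoint open disks $U_i$ with $U_i\cap\bar h(Q)=\{z_i\}$. Choose closed disks $B_i\subset U_i$ around the $z_i$, so small that $l$ maps a disk $B_i'\subset U_i$ around $z_i$ homeomorphically onto $B_{i+1}$. Join $B_i$ to $B_i'$ by an isotopy of disks $B_{i,t}\subset U_i$ with $z_i$ in their interiors. The union of all the curves $\partial B_{i,t}$ is compact and misses $\bar h(Q)$. Hence, for small $\eps$, the path of Proposition~\ref{p:straight} has the following property: the disks
\[
D_{i,t}=\bar\psi_t^{-1}(B_{i,t})
\]
have no marked points on their boundaries, and $D_{i,t}\cap Q=\bar h^{-1}(z_i)$.

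Thus $D_i=D_{i,0}$ is isotopic rel $Q$ to $D_i'=D_{i,1}$. By \eqref{e:down}, $f$ maps $D_i'$ homeomorphically onto $D_{i+1}$. The disks $D_i$ are disjoint, and each contains at least two marked points. By \eqref{e:P}, at least two points of $P$ lie outside each of them, and at least one lies outside any two of them. So $\{\partial D_i\}$ is a multicurve, and it is a degenerate Levy cycle.

\subsection{Affine maps have no degenerate Levy cycles}
To prove that (a) implies (b), we may assume that $F=L$. Then $h$ is the inclusion $X\subset\CC$. Suppose that $\{\partial D_i\}$ is a degenerate Levy cycle. Choose homeomorphisms $\theta_i$, isotopic to the identity rel $Q$, with $\theta_i(D_i)=D_i'$. The map $f_i=f\circ\theta_i$ takes $D_i$ homeomorphically onto $D_{i+1}$. Lifting the isotopy shows that $f_i$ has a lift which agrees with $L$ on $X$.

The maps $f\colon D_i\cap Q\to D_{i+1}\cap Q$ are injective and form a cycle, so they are bijective. Hence the marked points in these disks lie on cycles without critical points, and none of them is a cusp.

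Take an arc $a\subset D_0$ which joins two distinct marked points and otherwise misses $Q$. Its lifts to $\CC$ are congruent, so their endpoints are all the same distance $\delta>0$ apart. For every $n$, the arc $a$ is the image under $f_{-1}\circ\dots\circ f_{-n}$ of an arc in $D_{-n}$ with marked endpoints. Therefore some lift of $a$ has both endpoints in $L^n(X)$. For large $n$ this contradicts Lemma~\ref{l:sparse}.

\subsection{Uniqueness}
Let $(l_1,Q_1)$ and $(l_2,Q_2)$ be quotients of affine maps, both equivalent to $(f,Q)$. Lift an equivalence between them as in \eqref{e:equiv}, so that $\Phi_0\circ L_1=L_2\circ\Phi_1$ with $L_1,L_2$ affine. The maps $TL_1T^{-1}$ and $L_2$ induce the same endomorphism of $G$. By Lemma~\ref{l:affine} they are equal if $\omega\neq1$. If $\omega=1$, they have the same linear part, and we make them equal by composing $T$ with a translation which matches their fixed points. This does not change the action of $T$ on $G$.

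Now $x=T^{-1}\Phi_0|_{X_1}=T^{-1}\Phi_1|_{X_1}$ is a configuration, and on $X_1$ we have
\[
x\circ L_1=T^{-1}\Phi_0L_1=T^{-1}L_2\Phi_1=L_1T^{-1}\Phi_1=L_1\circ x .
\]
By Lemma~\ref{l:fixed}, $x$ is the inclusion. So $T(X_1)=\Phi_0(X_1)=X_2$. Since $T$ normalizes $G$, it descends to a conjugacy from $(l_1,Q_1)$ to $(l_2,Q_2)$. This completes the proof of Theorem~\ref{t:main}, and of the Main Theorem. \qed

\section{Obstructions and constructive geometrization}

Condition (c) is a finite test. Choose representatives $q_j$ of the $G$-orbits in $X$, and write $F(q_j)=g_jq_{\tau(j)}$ with $g_j\in G$. The points $h_j=h(q_j)$ are found from the linear system $L(h_j)=g_jh_{\tau(j)}$, with $h_j=q_j$ at cone points. The map is geometrizable exactly when the $h_j$ lie in different $G$-orbits.

Main Theorems I and III of \cite{SY} are algorithmic applications of the classification, and we do not repeat their deduction. It uses one by-product of the original proof, which we now recover. For a multicurve $\Gamma$ and $\gamma,\delta\in\Gamma$, let $M_{\gamma\delta}$ be the sum of $1/\deg(f|_\alpha)$ over the components $\alpha$ of $f^{-1}(\delta)$ homotopic to $\gamma$. The multicurve is an \emph{obstruction} if $M$ has spectral radius at least one. It is a \emph{simple} obstruction if $Mv\ge v$ for a vector $v$ with positive entries.

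\begin{corollary}
Let $(f,Q)$ be as in Theorem~\ref{t:main}. If the signature is $(2,2,2,2)$, then $(f,Q)$ is geometrizable if and only if every curve of every simple obstruction has two points of $P$ on each side. For the other signatures, it is geometrizable if and only if it has no obstruction.
\end{corollary}

\begin{proof}
If $(f,Q)$ is not geometrizable, the cycle of \S\ref{ss:levy} is a simple obstruction, with $v=(1,\dots,1)$. Its curves bound disks containing at most one point of $P$.

Conversely, let $F=L$. If the signature is not $(2,2,2,2)$, then $f$ is rational, and a marked rational map of any such signature has no obstruction \cite{BCT}. Otherwise, suppose that a curve $\gamma$ of a simple obstruction $\Gamma$ bounds a disk with at most one point of $P$. Since $Mv\ge v$, for every $n$ the curve $\gamma$ is homotopic to a component $\alpha$ of $f^{-n}(\delta)$ for some $\delta\in\Gamma$. A component of $\pi^{-1}(\alpha)$ is a Jordan curve surrounding at least two points of $X$. Its image under $L^n$ is a compact component of $\pi^{-1}(\delta)$ surrounding two points of $L^n(X)$. Such components have bounded diameter because $\Gamma$ is finite. This contradicts Lemma~\ref{l:sparse}.
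\end{proof}

\section{Concluding remarks}

The introduction of \cite{SY} states the criterion without mentioning the matrix, while the detailed statement there assumes, as we do, that it is hyperbolic. The assumption cannot be dropped. The quotient of $(u,v)\mapsto(2u,v)$ is affine, and a neighborhood of the projection of the line $u=0$ gives it a degenerate Levy cycle. In fact, after passing to the second iterate, such a cycle is always present in the excluded case.

\begin{proposition}
If the matrix of $(f,Q)$ has an eigenvalue $\pm1$, then $(f^2,Q)$ has a degenerate Levy cycle.
\end{proposition}

\begin{proof}
The signature is $(2,2,2,2)$. Use coordinates $(u,v)$ given by a basis of $\Lambda$ whose second vector is an eigenvector for $\pm1$. The lines $u\in\frac12\ZZ$ project to two arcs, and $l$ maps each arc onto one of the two. So $l^2$ preserves one of them. Replace $f$ by $f^2$, and choose the origin and the lift so that $u\circ L=\mu u$, where $\mu\geq 2$ is the other eigenvalue. For $0<r<1/2$ the set $B_r=\pi\{|u|\le r\}$ is a disk containing exactly two points of $P$, and $l$ maps $B_{r/\mu}$ homeomorphically onto $B_r$.

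Take a path $\phi_t$ in $\cH$ from $\id$ to $\sigma(\id)$, and extend it to all $t\ge0$ by $\phi_{t+1}=\sigma(\phi_t)$. The functions $u_t=u\circ\phi_t$ have bounded differences and satisfy $u_{t+1}=\mu^{-1}u_t\circ F$. So they converge uniformly to a function $u_\infty$. The set $u_\infty(X)$ is a finite union of cosets of $\ZZ$, so we can choose $r$ such that it misses $\{0<|u|\le r\}$. For large $n$, the disks $\bar\phi_{n+t}^{-1}(B_{r\mu^{-t}})$, $t\in[0,1]$, then form an isotopy rel $Q$. The map $f$ takes the last of them homeomorphically onto the first.
\end{proof}

Together with Theorem~\ref{t:main}, this gives a statement with no hypothesis on the matrix: a marked Thurston map with parabolic orbifold is geometrizable with a hyperbolic matrix if and only if neither it nor its second iterate has a degenerate Levy cycle.

\begin{thebibliography}{BCT}

\bibitem[BD]{BD} L.~Bartholdi and D.~Dudko, \emph{Algorithmic aspects of branched coverings III/V. Erasing maps, orbispaces, and the Birman exact sequence}, Groups Geom. Dyn. \textbf{15} (2021), 1197--1265.

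\bibitem[BCT]{BCT} X.~Buff, G.~Cui and Tan Lei, \emph{Teichm\"uller spaces and holomorphic dynamics}, Handbook of Teichm\"uller Theory, Vol.~IV, European Mathematical Society, 2014, 717--756.

\bibitem[DH]{DH} A.~Douady and J.~H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem[Fr]{Fr} J.~Franks, \emph{Anosov diffeomorphisms}, Global Analysis, Proc. Sympos. Pure Math. \textbf{14}, American Mathematical Society, 1970, 61--93.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Pr]{Pr} N.~Prochorov, \emph{Finite and infinite degree Thurston maps with extra marked points}, arXiv:2410.06206.

\bibitem[SY]{SY} N.~Selinger and M.~Yampolsky, \emph{Constructive geometrization of Thurston maps and decidability of Thurston equivalence}, Arnold Math. J. \textbf{1} (2015), 361--402. References are to the version of October 2013, arXiv:1310.1492.

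\end{thebibliography}

\end{document}
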